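\documentclass{amsart}
\usepackage{amssymb}
\title{Existence of ACH-Einstein metrics near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\bg}{{\bar\gamma}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
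\newcommand{\sE}{\mathsf E}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\begin{abstract}
We prove that every closed strictly pseudoconvex partially integrable almost CR manifold is the CR infinity of an exact ACH-Einstein metric on a collar. Formal solutions with logarithmic terms are shown to exist along the whole boundary, compact or not, in every signature. The logarithms can be avoided for all integrable CR structures. A 7-dimensional example shows that the vanishing of the CR obstruction tensor is not enough to avoid them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Asymptotically complex hyperbolic (ACH) metrics, which go back to Epstein, Melrose and Mendoza \cite{EMM}, are modeled at infinity on the Bergman metric of the ball. Such a metric leaves on the boundary a partially integrable almost CR structure, its CR infinity. We show here that every closed strictly pseudoconvex structure of this kind is the CR infinity of an Einstein metric defined near the boundary. We also solve the formal problem in every signature, and examine when the solution can be freed from logarithms.

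Exact solutions have been known for special boundaries. Cheng and Yau \cite{CY} constructed K\"ahler--Einstein metrics on strictly pseudoconvex domains. Roth, Biquard \cite{Bi1} and Matsumoto \cite{M2} deformed these metrics together with their CR infinities; see the survey \cite{M3}. For real-analytic CR 3-manifolds, Biquard \cite{Bi2} obtained self-dual solutions near the boundary by twistor methods. In the real hyperbolic setting, Gursky and Sz\'ekelyhidi \cite{GS} proved that every conformal class on a closed manifold bounds an Einstein collar. To our knowledge, the complex counterpart of their theorem was not known in any dimension.

The formal theory starts with the work of Fefferman \cite{Fe} and Graham \cite{G} on the complex Monge--Amp\`ere equation. Expansions of a given ACH-Einstein metric were studied by Biquard and Herzlich \cite{BH1,BH2}, and formal solutions with arbitrary CR infinity by Matsumoto \cite{M1}. In dimension three, Marugame \cite{Mar1,Mar2} found log-free solutions to infinite order by using self-duality.

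Let $M$ be a manifold of dimension $2n+1\ge3$ with a contact form $\theta$, and let $J$ be a complex structure on $H=\ker\theta$ with $i$-eigenbundle $T^{1,0}$. The structure is \emph{partially integrable} if the Levi form $h=d\theta(\cdot,J\cdot)$ is symmetric, and \emph{strictly pseudoconvex} if $h$ is moreover positive. ACH metrics with CR infinity $(M,T^{1,0})$ are asymptotic to
\begin{equation*}
g_\theta=4\frac{d\rho^2}{\rho^2}+\frac{\theta^2}{\rho^4}+\frac{h}{\rho^2}
\qquad\text{on } M\times(0,\infty)_\rho .
\end{equation*}
They are called \emph{smooth} or \emph{singular} according as their expansions contain only powers of $\rho$ or may also contain $\log\rho$; details are in \S\ref{sec:normal}. We put $\Ein=\Ric+\frac12(n+2)g$.

The main theorem of \cite{M1} provides a smooth ACH metric $\bar g$ with $\Ein(\bar g)=O(\rho^{2n+2})$. The leading coefficient of the error is a CR invariant, the \emph{CR obstruction tensor} $\cO_{\alpha\beta}$. Our main theorem removes the error altogether.

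\begin{thm}\label{thm:exact}
Let $(M,T^{1,0})$ be a closed strictly pseudoconvex partially integrable almost CR manifold, and $\bar g$ a smooth ACH metric with this CR infinity such that $\Ein(\bar g)=O(\rho^{2n+2})$. Then there are $\epsilon>0$ and a $C^\infty$ Riemannian metric $g$ on $M\times(0,\epsilon)$ such that
\begin{equation*}
\Ric(g)=-\tfrac12(n+2)g,\qquad |\nabla^j(g-\bar g)|=O(\rho^\delta)
\end{equation*}
for all $j\ge0$ and $\delta<2n+2$, where the norm and $\nabla$ are those of $\bar g$.
\end{thm}

No integrability, embeddability, analyticity or smallness is assumed. The proof starts from a solution to infinite order. In \cite{M1} such solutions are obtained at one boundary point at a time, because their construction needs a solution of a linear differential equation on $M$, equation \eqref{eq:constraint} below. Whether this equation has smooth solutions is left open there. We show that it always has.

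\begin{thm}\label{thm:formal}
Every nondegenerate partially integrable almost CR manifold, compact or not and of any signature, is the CR infinity of a singular ACH metric with $\Ein=O(\rho^\infty)$ along the whole boundary.
\end{thm}

On a closed manifold this amounts to an identity of Kazdan--Warner type (compare \cite{GO}) for infinitesimal CR automorphisms. We derive it from the Pfaffian, in the manner of Bott \cite{Bo}. To pass to Theorem \ref{thm:exact} we use a DeTurck gauge \cite{DT} with a Bianchi condition on the inner boundary, as in \cite{GS}. Unlike \cite{GS}, we keep the collar fixed. The error is treated as a divergence-free stress tensor, which is pushed away from infinity by a transport equation.

A smooth formal solution can exist only if $\cO_{\alpha\beta}=0$. By \cite{M1}, this condition holds for integrable structures, and it is sufficient at any single point. Along the whole boundary the situation is as follows.

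\begin{thm}\label{thm:smooth}
(1) Every nondegenerate integrable CR manifold is the CR infinity of a smooth ACH metric with $\Ein=O(\rho^\infty)$.

(2) There is a closed strictly pseudoconvex partially integrable almost CR manifold of dimension $7$ with $\cO_{\alpha\beta}=0$ that is not the CR infinity of any smooth ACH metric with $\Ein=O(\rho^{11})$.
\end{thm}

Part (1) extends Marugame's existence theorem to all dimensions, without its uniqueness statement. It rests on the fact that the obstruction function of the Monge--Amp\`ere equation is a double divergence (Proposition \ref{prop:divergence}). For $n=1$ this is a known identity involving the Cartan tensor \cite{CE,Mar1}. In general it is suggested by the variation of the total $Q$-prime curvature \cite{HMM}.

Theorem \ref{thm:exact} concerns a collar only, and we do not claim that its metric has the full expansion of a prescribed formal solution. We do not treat exact solutions for noncompact or indefinite boundaries, and we have an example as in Theorem \ref{thm:smooth}~(2) only for $n=3$.

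The material needed from \cite{M1} is collected in \S\ref{sec:normal}. In \S\ref{sec:Killing} we determine the range of the operator in \eqref{eq:constraint}. Theorems \ref{thm:formal} and \ref{thm:exact} are proved in \S\ref{sec:formal} and \S\ref{sec:exact}, and the two parts of Theorem \ref{thm:smooth} in \S\ref{sec:integrable} and \S\ref{sec:example}. We may and do assume that $M$ is connected. Greek indices are raised by the Levi form, and statements of \cite{M1} are numbered as in its first arXiv version.

\section{Normal forms and approximate solutions}\label{sec:normal}

Let $T$ be the Reeb field of $\theta$ and $\{Z_\alpha\}$ a local frame of $T^{1,0}$. We use the Tanaka--Webster connection of \cite[\S2]{M1}, its torsion $A_{\alpha\beta}$, the Nijenhuis tensor $N_{\alpha\beta}{}^{\bg}$, and the volume form $dv=\theta\wedge(d\theta)^n$. Components and orders of tensors on $X=M\times[0,\infty)$ refer to the frame
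\begin{equation*}
W_\infty=\rho\partial_\rho,\qquad W_0=\rho^2T,\qquad W_\alpha=\rho Z_\alpha,\qquad W_\ba=\rho Z_\ba .
\end{equation*}

A \emph{smooth normal-form ACH metric} is a metric $4d\rho^2/\rho^2+\gamma$ near $M$, with $\gamma$ a family of metrics on $M$, whose components are smooth up to $\rho=0$ and agree there with those of $g_\theta$. For a \emph{singular} one, the components are allowed to have asymptotic expansions in the functions $\rho^j(\log\rho)^q$, with smooth coefficients and finitely many $q$ for each $j$.

General ACH metrics are the pullbacks of these by \emph{$[\Theta]$-diffeomorphisms}, that is, diffeomorphisms preserving the conformal class of $\theta$ regarded as a section of $T^*X|_M$. Given a smooth ACH metric and a contact form, a unique germ of $[\Theta]$-diffeomorphism fixing $M$ puts the metric in normal form \cite[\S1]{M1}. It is obtained from a noncharacteristic first-order equation and a flow, so it depends smoothly on parameters.

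Let a smooth normal-form metric be changed by a tangential tensor $\psi=O(\rho^j)$, $j\ge1$. By \cite[Lemma 3.2]{M1}, $\Ein$ changes by $O(\rho^j)$, and modulo $O(\rho^{j+1})$
\begin{equation}\label{eq:indicial}
\begin{split}
\delta\Ein_{\alpha\beta}&\equiv-\tfrac18j(j-2n-2)\psi_{\alpha\beta},\\
\delta\Ein_{0\alpha}&\equiv-\tfrac18(j+1)(j-2n-3)\psi_{0\alpha},\\
\tf(\delta\Ein_{\alpha\bb})&\equiv-\tfrac18\bigl(j^2-(2n+2)j-8\bigr)\tf(\psi_{\alpha\bb}),\\
(\delta\Ein_{00},\delta\Ein_\alpha{}^\alpha)&\equiv I_j(\psi_{00},\psi_\alpha{}^\alpha).
\end{split}
\end{equation}
Here $\tf$ is the trace-free part, and $I_j$ is a constant matrix with determinant $\frac1{64}j(j+2)(j-2n-4)(j-4n-4)$. The coefficient in the third line vanishes for no integer $j$.

Call a symmetric 2-tensor $\psi$ on $X$ \emph{pure} if $\psi_{\alpha\beta}=O(\rho^{2n+2})$ and all components other than $\psi_{\alpha\beta}$, $\psi_{\ba\bb}$ are $O(\rho^{2n+3})$. This notion does not depend on the choice of normal form, since the boundary values of the lines spanned by $W_\infty$ and $W_0$ and of the span of the $W_\alpha$ do not.

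\begin{lem}\label{lem:pure}
Let $g$, $g'$ be smooth normal-form metrics for the same $T^{1,0}$ and $\theta$.

(1) If $\Ein(g')-\Ein(g)$ is $O(\rho^{2n+2})$, then so is $g'-g$. If it is pure, then so is $g'-g$.

(2) Let $\psi$ be pure. Consider a complete contraction, linear in $\psi$, of $\psi$, the curvature of $g$, their covariant derivatives, the volume form and the unit normal $\nu=\frac12W_\infty$. Any such function is $O(\rho^{2n+3})$.
\end{lem}

\begin{proof}
Part (1) follows by applying \eqref{eq:indicial} for $j=1,\dots,2n+2$. For (2), take a frame in which $h_{\alpha\bb}$ is constant. Modulo $O(\rho)$, the nonzero brackets are
\begin{equation*}
[W_\infty,W_0]=2W_0,\qquad[W_\infty,W_\alpha]=W_\alpha,\qquad[W_\alpha,W_\bb]=-ih_{\alpha\bb}W_0
\end{equation*}
and their conjugates. So the boundary values of the Christoffel symbols and of the curvature are constants invariant under $Z_\alpha\mapsto e^{i\phi}Z_\alpha$. Differentiation by $W_0$, $W_\alpha$ or $W_\ba$ raises the order in $\rho$. Hence the $\rho^{2n+2}$-coefficient of the contraction is a rotation-invariant linear function of the leading coefficients of $\psi_{\alpha\beta}$ and $\psi_{\ba\bb}$, and is zero.
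\end{proof}

An \emph{approximate solution} is a smooth normal-form metric $\bar g$ such that
\begin{equation}\label{eq:approx}
\Ein(\bar g)_{IJ}=\rho^{b(I,J)}\bigl(E_{IJ}+O(\rho)\bigr)
\end{equation}
for some tensors $E_{IJ}$ on $M$. Here $b=2n+2$ for $(\alpha,\beta)$, $b=2n+3$ for $(\infty,\alpha)$ and $(0,\alpha)$, and $b=2n+4$ for $(\infty,\infty)$, $(\infty,0)$, $(0,0)$ and $(\alpha,\bb)$. By \cite[Theorem 5.2]{M1} approximate solutions exist, and $\bar g_{IJ}$ is unique modulo $O(\rho^{b(I,J)})$. By definition $\cO_{\alpha\beta}=E_{\alpha\beta}$. For symmetric $\lambda_{\alpha\beta}$ put
\begin{align*}
D\lambda&=\nabla^\alpha\nabla^\beta\lambda_{\alpha\beta}-iA^{\alpha\beta}\lambda_{\alpha\beta}-\nabla_\gamma(N^{\gamma\alpha\beta}\lambda_{\alpha\beta}),\\
u&=-\frac1{n+1}\bigl(E_{\infty0}-i\nabla^\alpha E_{\infty\alpha}+i\nabla^\ba E_{\infty\ba}\bigr).
\end{align*}

\begin{thm}[{\cite[Theorem 7.2, Lemma 7.3, Theorem 7.4]{M1}}]\label{thm:M}
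Let $\bar g$ be an approximate solution.

(1) Suppose that $\lambda$ is a smooth solution of
\begin{equation}\label{eq:constraint}
2\im D\lambda=u .
\end{equation}
Then there is a singular normal-form metric $g=\bar g+O(\rho^{2n+2}\log\rho)$ with $\Ein(g)=O(\rho^\infty)$. Its expansion is unique if the coefficient of $\rho^{2n+2}$ in $(g-\bar g)_{\alpha\beta}$ is required to be $\lambda_{\alpha\beta}$ and that of $\rho^{2n+4}$ in $(g-\bar g)_{00}$ to be zero.

(2) Suppose that $T^{1,0}$ is integrable and that $E_{\alpha\beta}$, $E_{0\alpha}$, $E_{\infty\alpha}$, $E_{\infty0}$ vanish. If $2D\lambda=-E_{00}+\frac2nE_\alpha{}^\alpha$ has a smooth solution, then there is a smooth normal-form metric with $\Ein=O(\rho^\infty)$.
\end{thm}

In \cite{M1} the metric $\bar g$ is taken polynomial in $\rho$ for definiteness, but the proofs use only \eqref{eq:approx}. Part (2) is the special case of Theorem 7.4 there in which its two real equations combine into a complex one.

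\section{The CR Killing operator}\label{sec:Killing}

The contact vector field with Hamiltonian $f$, which may be complex, is
\begin{equation*}
K_f=fT+if^\alpha Z_\alpha-if^\ba Z_\ba .
\end{equation*}
Define the symmetric tensor $(\cK f)_{\ba\bb}=f_{\ba\bb}-iA_{\ba\bb}f+N_{\bg\bb\ba}f^\bg$. The torsion formulas of the Tanaka--Webster connection give
\begin{equation}\label{eq:Killing}
[Z_\bb,K_f]\equiv i(\cK f)^\alpha{}_\bb Z_\alpha\mod T^{0,1}.
\end{equation}
Thus, for real $f$, the field $K_f$ is an infinitesimal CR automorphism exactly when $\cK f=0$. For compactly supported $f$, integration by parts gives
\begin{equation}\label{eq:adjoint}
\int_Mf\,D\lambda\,dv=\int_M\lambda_{\alpha\beta}(\cK f)^{\alpha\beta}\,dv .
\end{equation}
Hence $\im D$ is the transpose of $\cK$ acting on real functions, for the pairing $\im\int\lambda_{\alpha\beta}\mu^{\alpha\beta}dv$. The operator $\cK$ is studied in \cite{M4}, and prolongations like the following one are standard in parabolic geometry \cite{Ca}.

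\begin{lem}\label{lem:prolong}
There are a connection $\widetilde\nabla$ on the bundle of 4-jets of real functions and a real-linear differential operator $Q$ such that $\widetilde\nabla j^4f=Q\cK f$ for all real $f$. In particular, real distributional solutions of $\cK f=0$ are smooth.
\end{lem}

\begin{proof}
Take a frame with constant $h_{\alpha\bb}$, and give $Z_\alpha$, $Z_\ba$ weight $1$ and $T$ weight $2$. Modulo terms of lower weight, these fields commute as on the Heisenberg group, and the components of $\cK$ and its conjugate are $Z_\ba Z_\bb$ and $Z_\alpha Z_\beta$.

On the Heisenberg group, left-invariant operators of weight $j$ are dual to homogeneous polynomials of weight $j$. The annihilator of the left ideal generated by the $Z_\alpha Z_\beta$ and $Z_\ba Z_\bb$ consists of the polynomials killed by these operators. They are the complexified Hamiltonians of the automorphisms of the hyperquadric, and have weight at most $4$ \cite{CM}. So the ideal contains every operator of weight $j\ge5$.

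By induction on the weight, every derivative of $f$ on $M$ is locally a linear function of $j^4f$ plus a differential operator applied to $\cK f$. Apply this to $\nabla^0j^4f$ for any connection $\nabla^0$, and patch by a partition of unity. Finally, if $\cK f=0$ then $j^4f$ is parallel, hence smooth.
\end{proof}

\begin{prop}\label{prop:range}
Let $w\in C^\infty(M,\mathbb R)$. If $M$ is noncompact, then $\im D\lambda=w$ has a smooth solution. If $M$ is closed, it has one if and only if $\int wf\,dv=0$ for all real $f$ with $\cK f=0$.
\end{prop}

\begin{proof}
Choose a Riemannian metric on $M$ and a positive metric on the jet bundle, and let $\pi$ be the projection with $\pi j^4f=f$. If $\pi^*w=\widetilde\nabla^*\beta$, then $w=(j^4)^*\widetilde\nabla^*\beta=\cK^*Q^*\beta$ lies in the range of $\im D$.

The operator $\widetilde\nabla^*\widetilde\nabla$ is elliptic and self-adjoint. It has scalar principal symbol, hence the unique continuation property. On a connected noncompact manifold such an operator is surjective on smooth sections, by the Malgrange--Lax theorem \cite{Mal}. This settles the first case.

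If $M$ is closed, the range of $\widetilde\nabla^*\widetilde\nabla$ is the orthogonal complement of the parallel sections. So the range of $\im D$ contains $\mathcal W^\perp$, where $\mathcal W=\pi(\ker\widetilde\nabla)$ is a finite-dimensional space of smooth functions. The range is therefore the orthogonal complement of the set of $f\in\mathcal W$ that are orthogonal to it. By \eqref{eq:adjoint}, this set is $\ker\cK$.
\end{proof}

\section{Formal solutions along the whole boundary}\label{sec:formal}

By Theorem \ref{thm:M}~(1) and Proposition \ref{prop:range}, the next proposition proves Theorem \ref{thm:formal}.

\begin{prop}\label{prop:flux}
If $M$ is closed and $f$ is real with $\cK f=0$, then $\int_Muf\,dv=0$.
\end{prop}

\begin{proof}
We use the approximate solution $\bar g$, its volume form $dV$, and the area form $dA$ of $M_\epsilon=\{\rho=\epsilon\}$. Their sizes are $\rho^{-2n-3}d\rho\wedge dv$ and $\epsilon^{-2n-2}dv$.

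Let $\phi_s$ be the flow of $K_f$. Extend it to $X$ as a product map, and compose with the diffeomorphism that restores the normal form. This gives a smooth family $\Psi_s$, with $\Psi_0=\mathrm{id}$ and $\Psi_s|_M=\phi_s$, such that $\Psi_s^*\bar g$ is in normal form for $T^{1,0}$ and $\theta$. All these metrics have pure $\Ein$. Let $K=\partial_s\Psi_s|_{s=0}$, a smooth field equal to $K_f$ along $M$. By Lemma \ref{lem:pure}~(1),
\begin{equation*}
\psi:=\cL_K\bar g\quad\text{is pure}.
\end{equation*}
By \eqref{eq:approx}, $\int_{M_\epsilon}\Ein(\nu,K)\,dA$ tends as $\epsilon\to0$ to a nonzero constant times
\begin{equation*}
\int_M\bigl(fE_{\infty0}+if^\alpha E_{\infty\alpha}-if^\ba E_{\infty\ba}\bigr)dv=-(n+1)\int_Muf\,dv .
\end{equation*}
So it is enough to prove that
\begin{equation}\label{eq:twofluxes}
\int_{M_\epsilon}\Ric(\nu,K)\,dA=O(\epsilon),\qquad\int_{M_\epsilon}\iota_KdV=O(\epsilon).
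\end{equation}

Write $\nabla_IK_J=\frac12\psi_{IJ}+B_{IJ}$ with $B$ skew. Then
\begin{equation*}
\Ric_{IJ}K^J=\tfrac12\bigl(\nabla^J\psi_{IJ}-\nabla_I\tr\psi\bigr)+\nabla^JB_{IJ}.
\end{equation*}
The last term has no flux through a closed hypersurface. The normal component of the first is $O(\rho^{2n+3})$ by Lemma \ref{lem:pure}~(2). This gives the first half of \eqref{eq:twofluxes}.

Let $\Omega$ be the curvature form, and regard $B$ as a skew endomorphism. The Ricci identity gives $\nabla B=-\iota_K\Omega+\ell(\nabla\psi)$, where $\ell$ is a universal linear map. Polarizing the Pfaffian and using the Bianchi identity, we get
\begin{equation*}
\iota_K\Pf(\Omega)=-(n+1)\,d\Pf(B,\Omega,\dots,\Omega)+(n+1)\Pf(\ell(\nabla\psi),\Omega,\dots,\Omega).
\end{equation*}
By Stokes' theorem and Lemma \ref{lem:pure}~(2),
\begin{equation}\label{eq:Pf}
\int_{M_\epsilon}\iota_K\Pf(\Omega)=O(\epsilon).
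\end{equation}

On $M$ the curvature is that of the model of constant holomorphic sectional curvature $-1$. Hence $\Pf(\Omega)=(c+F)dV$, where $c$ is a constant and $F$ is smooth and vanishes on $M$. Up to sign, $c$ is a complete contraction of the model curvature, so it does not depend on the signature. It is nonzero because $\chi(\mathbb{CP}^{n+1})\ne0$.

The function $F$ is a natural scalar invariant of $\bar g$, so $KF$ is its linearization in the direction $\psi$. By Lemma \ref{lem:pure}~(2), both $KF$ and $\dv K=\frac12\tr\psi$ are $O(\rho^{2n+3})$. Let $\beta$ be a smooth function on $\mathbb R$ that vanishes near $0$ and satisfies $|\beta'|\le1$. Since $\beta(F)$ vanishes near $M$, Stokes' theorem gives
\begin{equation*}
\left|\int_{M_\epsilon}\beta(F)\,\iota_KdV\right|
=\left|\int_{\{\rho<\epsilon\}}\bigl(\beta'(F)KF+\beta(F)\dv K\bigr)dV\right|\le C\epsilon,
\end{equation*}
with $C$ independent of $\beta$. Letting $\beta$ tend to the identity, we find $\int_{M_\epsilon}F\,\iota_KdV=O(\epsilon)$. Together with \eqref{eq:Pf} and $c\ne0$, this is the second half of \eqref{eq:twofluxes}.
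\end{proof}

\section{Einstein metrics on a collar}\label{sec:exact}

In this section $M$ is closed and strictly pseudoconvex. By Lemma \ref{lem:pure}~(1), it suffices to prove Theorem \ref{thm:exact} for one choice of $\bar g$. For the standard sphere, the complex hyperbolic metric will do. In every other case the CR automorphism group $G$ is compact, by Frances' extension of the Schoen--Webster theorem to partially integrable structures \cite{Fr}.

Choose $\theta$ and an approximate solution $\bar g$ that are $G$-invariant, and average over $G$ a solution of \eqref{eq:constraint}. The expansion in Theorem \ref{thm:M}~(1) is then invariant. Averaging once more, we obtain an invariant metric
\begin{equation*}
g_0=dt^2+\gamma_t,\qquad t=-2\log\rho,\qquad\Ein(g_0)=O(\rho^\infty).
\end{equation*}
Let $\fz$ be the space of $G$-invariant infinitesimal automorphisms of $M$, extended constantly in $t$. Its elements are Killing fields of every invariant metric.

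We work on $X_0=M\times[t_0,\infty)$, whose boundary is $\Sigma=M\times\{t_0\}$. Norms, derivatives, integrals and the Sobolev spaces $\cH^m$ refer to $g_0$, which has bounded geometry. Elements of $C_c^\infty$ vanish for large $t$, but need not vanish on $\Sigma$. Put $L=\nabla^*\nabla-2\mathring R$. We fix $t_0$ so large that $\Ric(g_0)\le-g_0$ and $\partial_t\gamma\ge0$ on $X_0$, and that for some $c>0$
\begin{equation}\label{eq:Koiso}
\int\langle L\psi,\psi\rangle\ge c\|\psi\|_{\cH^1}^2\qquad\text{if }\psi|_\Sigma=0 .
\end{equation}
The last condition can be met because the left side is at least $-\int\langle\Ric\circ\psi+\mathring R\psi,\psi\rangle$ by \cite[12.69]{Be}. At infinity $\Ric$ tends to $-\frac12(n+2)g_0$, and the largest eigenvalue of $\mathring R$ tends to $1$.

For a metric $g$ and a symmetric 2-tensor $\psi$, let $[\psi]_g$ be $\psi-\frac12(\tr_g\psi)g$ with both indices raised by $g$, multiplied by $dV_g/dV_{g_0}$. For a vector field $\omega$ and a contravariant symmetric tensor $S$, put
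\begin{gather*}
\sE(g)=[\Ein(g)]_g,\qquad\sA_g\omega=\tfrac12[\cL_\omega g]_g,\\
\Div_gS=\Div S+C_gS,\qquad(C_gS)^K=(\Gamma_g-\Gamma_{g_0})^K_{IJ}S^{IJ}.
\end{gather*}
Here $(\Div S)^K=\nabla_IS^{IK}$, and the subscript $g_0$ is omitted. The Bianchi identity reads $\Div_g\sE(g)=0$. Set
\begin{equation*}
S_0=\sE(g_0),\qquad B\psi=-\Div[\psi],\qquad P=-\Div\sA=\tfrac12(\nabla^*\nabla-\Ric).
\end{equation*}
The formal adjoint of $B$ is $\sA$, and $B(\cL_\zeta g_0)=2P\zeta$. If primes denote linearizations at $g_0$, then
\begin{gather}
\sE'\psi+\sA B\psi=\tfrac12[L\psi]+O(\rho^\infty)\psi,\label{eq:lin}\\
\sE'(\cL_\zeta g_0)=\cL_\zeta S_0+(\dv\zeta)S_0,\qquad
\Div\sE'\psi+(C'\psi)S_0=0.\label{eq:lin2}
\end{gather}

Let $g$ be invariant and $\Div_gS=0$. For $K\in\fz$, the integral of $S(dt,g(K,\cdot))$ over $M\times\{t\}$ does not depend on $t$. We call $S$ \emph{$g$-flux-free} if $\Div_gS=0$ and all these integrals vanish. A rapidly decreasing $S$ with $\Div_gS=0$ is $g$-flux-free. So is $\sE(g)$, because $K$ is tangent to $\Sigma$ and $\Ric_g(K,\cdot)$ is the divergence of a 2-form.

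\begin{lem}\label{lem:gauge}
Let $\mathcal V$ be the space of invariant vector fields $\omega\in\cH^1$ with $\omega|_\Sigma\in\fz$. If $g$ is close enough to $g_0$ in $C^1$, then $\int\sA_g\omega\cdot\cL_\omega g\ge\frac12\|\omega\|_{\cH^1}^2$ on $\mathcal V$.
\end{lem}

\begin{proof}
Integrate the divergence of $\nabla_\omega\omega-(\dv\omega)\omega$. Since $\omega$ is tangent to $\Sigma$, we get
\begin{equation*}
\int\sA\omega\cdot\cL_\omega g_0=\int\bigl(|\nabla\omega|^2-\Ric(\omega,\omega)\bigr)+\tfrac12\int_\Sigma\partial_t\gamma(\omega,\omega)\ge\|\omega\|_{\cH^1}^2 .
\end{equation*}
The form depends continuously on $g$ in $C^1$.
\end{proof}

\begin{lem}\label{lem:transport}
There is a $G$-equivariant linear operator $\cR$ on $C_c^\infty$, from vector fields to symmetric tensors, with the following properties. One has $\Div\cR\beta=\beta$. If $\beta$ vanishes for $t\ge t_1$, then so does $\cR\beta$. For each $m\ge0$, the operator is bounded on $\rho^N\cH^m$ for all large $N$.
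\end{lem}

\begin{proof}
Let $V_a$ run through $\partial_t$, $\partial_t+\rho^2T$ and $\partial_t+\rho Y_l$, where the $Y_l$ are finitely many sections spanning $H$. Choose 1-forms $\phi^a$, bounded with all derivatives, such that $\sum\phi^a\otimes V_a=\mathrm{id}$. Put $U_b=(\dv V_b)V_b+\nabla_{V_b}V_b$. The tensor $\sum s_aV_a\otimes V_a$ has divergence $\beta$ provided that, for each $a$,
\begin{equation*}
V_as_a+\sum_b\phi^a(U_b)s_b=\phi^a(\beta).
\end{equation*}
This is a diagonal hyperbolic system. We solve it backward in $t$, with zero data for large $t$. As $V_at=1$,
\begin{equation*}
-2\int\rho^{-2N}s_aV_as_a=\int(N+\dv V_a)\rho^{-2N}s_a^2+\int_\Sigma\rho^{-2N}s_a^2 .
\end{equation*}
Hence $(N-C)\|\rho^{-N}s\|_{L^2}\le C\|\rho^{-N}\beta\|_{L^2}$. The brackets of the $V_a$ are combinations of the $V_a$ whose coefficients are bounded with all derivatives. So the derivatives of $s$ of order at most $m$ satisfy a system of the same kind, and the same estimate applies. Finally, average the operator over $G$.
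\end{proof}

Fix $m>n+4$ and an $N>1$ for which $\cR$ is bounded on $\rho^N\cH^m$. For $g=g_0+\psi$ with $\psi$ small in $\cH^{m+2}$, put
\begin{equation*}
\Pi_g=1-\cR(1+C_g\cR)^{-1}\Div_g\colon\rho^N\cH^{m+1}\to\rho^N\cH^m .
\end{equation*}
Then $\Div_g\Pi_g=0$. By the Neumann series, $\Pi_g$ preserves the property of vanishing for $t\ge t_1$. For invariant $\psi\in\cH^{m+2}$ and $\sigma\in\rho^N\cH^{m+1}$, and for $K\in\fz$, define
\begin{equation*}
\cF(\psi,\sigma,K)=\bigl(\sE(g)+\sA_gB\psi-\Pi_g(S_0+\sigma),\ B\psi|_\Sigma-K\bigr).
\end{equation*}
This is a smooth map into the invariant part $\mathcal Y$ of $\cH^m\times\cH^{m+1/2}(\Sigma)$. It vanishes at the origin, where its derivative is
\begin{equation*}
\cF'(\psi,\sigma,K)=\bigl(\sE'\psi+\sA B\psi+\cR((C'\psi)S_0)-\sigma+\cR\Div\sigma,\ B\psi|_\Sigma-K\bigr).
\end{equation*}
By \eqref{eq:lin2}, the first component satisfies
\begin{equation}\label{eq:divF}
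\Div\cF_1'(\psi,\sigma,K)=-PB\psi .
\end{equation}

The next lemma is the main step in the study of the cokernel of $\cF'$.

\begin{lem}\label{lem:asymptotic}
Let $\xi$ be an invariant vector field, smooth for $t\ge t_0+1$, such that $\cL_\xi g_0\in\cH^1$ there. Let $S\in\cH^2$ be $g_0$-flux-free. Then the integral of $S(dt,\xi^\flat)$ over $M\times\{t\}$ tends to $0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Write $\|\cdot\|_t$ for the $L^2(dv)$ norm of the pointwise $g_0$-norm on $M\times\{t\}$, and put $\varepsilon(t)=e^{-(n+1)t/2}$. The area form is comparable to $\varepsilon^{-2}dv$. With $k=\cL_\xi g_0$, the trace theorem shows that $\|k\|_t$, $\|S\|_t$ and $\|\nabla S\|_t$ are $o(\varepsilon(t))$. If $\xi=a\partial_t+Y$ with $Y$ tangential, then
\begin{equation}\label{eq:components}
\begin{gathered}
2\partial_ta=k(\partial_t,\partial_t),\qquad
\partial_tY=\gamma^{-1}\bigl(k(\partial_t,\cdot)-d_Ma\bigr),\\
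a\,\partial_t\gamma^{-1}+\cL_Y\gamma^{-1}=-\gamma^{-1}k\gamma^{-1}.
\end{gathered}
\end{equation}
Let $h^{-1}$ be the inverse of the Levi form, regarded as a section of $\mathrm{Sym}^2TM$. In $C^\infty(M)$ we have $e^t\gamma^{-1}\to h^{-1}$ and $e^t\partial_t\gamma^{-1}\to-h^{-1}$. The first two equations show that $a\to a_\infty$ in $L^2(M)$ and $Y\to Y_\infty$ in $H^{-1}(M)$. Multiplying the third by $e^t$, we obtain
\begin{equation*}
\cL_{Y_\infty}h^{-1}=a_\infty h^{-1}
\end{equation*}
in the sense of distributions. Contraction with $\theta$ shows that $Y_\infty=K_f$ for a real distribution $f$. The $(2,0)$-part and \eqref{eq:Killing} give $\cK f=0$. By Lemma \ref{lem:prolong}, $Y_\infty$ is smooth, so $Y_\infty\in\fz$. It therefore preserves $h^{-1}$, and $a_\infty=0$.

The field $Y_\infty$ contributes nothing to the integral, as $S$ is flux-free. Next, $\|a\|_t=O(\varepsilon(t))$, so $a\partial_t$ contributes $o(1)$. There remains
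\begin{equation*}
Y(t)-Y_\infty=-\int_t^\infty\gamma_{t'}^{-1}\bigl(k(\partial_t,\cdot)-d_Ma\bigr)(t')\,dt' .
\end{equation*}
Since $\gamma_t\le\gamma_{t'}$, the term with $k$ has norm $O(\varepsilon(t))$ and contributes $o(1)$. In the term with $d_Ma$ we integrate by parts on $M\times\{t\}$. The endomorphism $\gamma_{t'}^{-1}\gamma_t$ is bounded in $C^1(\gamma_t)$ uniformly for $t'\ge t$, as one sees in the frame $W_0,W_\alpha,W_\ba$ at level $t$. So this term contributes at most
\begin{equation*}
C\varepsilon(t)^{-2}\bigl(\|S\|_t+\|\nabla S\|_t\bigr)\int_t^\infty\|a\|_{t'}\,dt'=o(1).\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{prop:surjective}
There is a finite-dimensional space $\mathcal S$ of invariant tensors in $C_c^\infty$ such that $\cF'$ remains surjective onto $\mathcal Y$ when $\sigma$ is restricted to $\mathcal S$.
\end{prop}

\begin{proof}
We first show that $\psi\mapsto\cF'(\psi,0,0)$ has closed range of finite codimension. By \eqref{eq:Koiso}, the Dirichlet problem for $L$ is uniquely solvable in $\cH^{m+2}$. On solutions of $L\psi=0$, the map $\psi|_\Sigma\mapsto B\psi|_\Sigma$ is a first-order pseudodifferential operator on the closed manifold $\Sigma$. At a covector $p\ne0$, its principal symbol is $\psi\mapsto-[\psi](ip-|p|dt,\cdot)$, which is surjective. Hence $\psi\mapsto(L\psi,B\psi|_\Sigma)$ has closed range of finite codimension, and so does its restriction to invariant tensors. By \eqref{eq:lin}, the other terms of $\cF'(\psi,0,0)$ are compact, since they have order at most one and rapidly decreasing coefficients.

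It remains to show that a continuous functional $\ell$ on $\mathcal Y$ vanishes if it annihilates all $\cF'(\psi,\sigma,K)$ with $\sigma\in C_c^\infty$. Extend $\ell$ to noninvariant tensors by averaging. Put $k=\ell(\cdot,0)$ and $\xi=k\circ\cR$, an invariant functional on $\rho^N\cH^m$. Varying $\sigma$, we get
\begin{equation}\label{eq:kxi}
k(\sigma)=\xi(\Div\sigma),\qquad\sigma\in C_c^\infty .
\end{equation}
So $k=-\frac12\cL_\xi g_0$ as a distribution in the interior.

If $\psi$ has compact support in the interior, then $\cF_1'(\psi,0,0)\in C_c^\infty$, and \eqref{eq:divF} and \eqref{eq:kxi} give $\xi(PB\psi)=0$. That is, $\sA P\xi=0$, and in particular $P^2\xi=0$. By uniform local elliptic estimates, $\xi\in\rho^{-N}\cH^\infty$ for $t\ge t_0+1$. Since $\sA Bk=-\sA P\xi=0$, equations \eqref{eq:lin} and \eqref{eq:lin2} show that $Lk$ decreases rapidly with all its derivatives. As $k\in\cH^{-m}$, it follows that $k\in\cH^\infty$ for $t\ge t_0+1$.

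Let $S\in\cH^\infty$ be $g_0$-flux-free. Put $\chi_j=\chi(t-j)$, where $\chi$ equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. By \eqref{eq:kxi} and Lemma \ref{lem:asymptotic},
\begin{equation}\label{eq:kS}
k(S)=\lim_{j\to\infty}k(\chi_jS)=\lim_{j\to\infty}\xi\bigl(S(d\chi_j,\cdot)\bigr)=0 .
\end{equation}

Now let $(F,b)\in\mathcal Y$ be smooth, with $F\in C_c^\infty$. Lemma \ref{lem:gauge} and the Lax--Milgram theorem give an invariant $\omega\in\cH^1$ with $K:=\omega|_\Sigma-b\in\fz$ such that
\begin{equation*}
\int(F-\sA\omega)\cdot\cL_{\omega'}g_0=0\qquad\text{for all }\omega'\in\mathcal V .
\end{equation*}
Then $P\omega=-\Div F$, with smooth Dirichlet data, so $\omega\in\cH^\infty$. Integration by parts shows that $F-\sA\omega$ is flux-free.

Solve $2P\zeta=\omega$ with $\zeta|_\Sigma=0$ in $\cH^\infty$, and put $\psi=\cL_\zeta g_0$, so that $B\psi=\omega$. By \eqref{eq:lin2}, the tensor $S_1=\sE'\psi+\cR((C'\psi)S_0)$ is rapidly decreasing and divergence-free, hence flux-free. Since
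\begin{equation*}
(F,b)=\cF'(\psi,0,K)+(F-\sA\omega-S_1,0),
\end{equation*}
equation \eqref{eq:kS} gives $\ell(F,b)=0$. Such pairs are dense, so $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
After conjugation by $\rho^\delta$, the operator in Proposition \ref{prop:surjective} depends continuously on $\delta$ in norm. So, for a small $\delta>0$, it is still surjective when $\cH^{m+2}$ and $\cH^m$ are replaced by $\rho^\delta\cH^{m+2}$ and $\rho^\delta\cH^m$. The map $\cF$ is smooth on these spaces too.

The tensors $(\chi_j-1)S_0$ tend to $0$ in $\rho^N\cH^{m+1}$. By the implicit function theorem, for large $j$ there are small $\psi\in\rho^\delta\cH^{m+2}$, $\sigma\in\mathcal S$ and $K\in\fz$ with $\cF(\psi,(\chi_j-1)S_0+\sigma,K)=0$. Put $g=g_0+\psi$ and $\omega=B\psi$. Then
\begin{equation*}
\sA_g\omega=S-\sE(g),\qquad S:=\Pi_g(\chi_jS_0+\sigma),\qquad\omega\in\mathcal V .
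\end{equation*}
The tensor $S$ vanishes for large $t$ and satisfies $\Div_gS=0$. Hence $S$, $\sE(g)$ and $\sA_g\omega$ are all $g$-flux-free. Integration by parts gives $\int\sA_g\omega\cdot\cL_\omega g=0$, so $\omega=0$ by Lemma \ref{lem:gauge}. Therefore $\sE(g)=S$, and $g$ is Einstein for large $t$.

In that region $\psi$ solves the elliptic system $\sE(g)+\sA_gB\psi=0$. It is thus smooth, and all its covariant derivatives are $O(\rho^\delta)$. By \eqref{eq:lin}, $L\psi=O(\rho^{2\delta})$ with all derivatives.

We now use a theorem of Biquard \cite[Proposition I.3.5]{Bi1}, in the form given in \cite[\S1.3]{M2}. For an ACH metric on the interior of a compact manifold-with-boundary and $0<\delta<2n+2$, the operator $L\colon\rho^\delta C^{2,\alpha}\to\rho^\delta C^{0,\alpha}$ is Fredholm of index zero, and its kernel is the $L^2$ kernel. Its range is then the annihilator of that kernel. Consequently, if $\psi\in\rho^\delta C^{2,\alpha}$ and $L\psi\in\rho^{\delta'}C^{0,\alpha}$ with $\delta<\delta'<2n+2$, then $\psi\in\rho^{\delta'}C^{2,\alpha}$.

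Apply this to a cutoff of $\psi$ on $M\times[-1,1]$, with $g_0$ placed at both ends, and iterate. We find that $\psi=O(\rho^\delta)$ with all derivatives for every $\delta<2n+2$. The same is true of $g_0-\bar g$, and the theorem follows.
\end{proof}

\section{Log-free solutions for integrable CR structures}\label{sec:integrable}

Let $T^{1,0}$ be integrable, of any signature. We work with formal Laurent series in a variable $s$ whose coefficients are smooth on $M$. For a complex vector field $Y$ on $M$, put $\widetilde Y=\exp(is\cL_T)Y$. This extension preserves brackets, and $[\partial_s-iT,\widetilde Y]=0$. So $\partial_s-iT$ and the $\widetilde Z_\ba$ span the $(0,1)$-bundle of a formal complex structure on $M\times\mathbb R$, for which $\theta=i(\partial s-\bar\partial s)|_M$. There are formal holomorphic coordinates at every point of $M$, and hence the local formulas of K\"ahler geometry apply.

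We recall Fefferman's approximation \cite{Fe} in this setting. Let $\Omega_0$ be a nonvanishing real form of top degree without pole, and put
\begin{equation*}
\Omega=s^{-n-2}\Omega_0,\qquad\omega=i\partial\bar\partial\log|\Omega|,\qquad\omega^{n+1}=e^F\Omega .
\end{equation*}
The leading term of $\omega^{n+1}$ does not depend on $\Omega_0$, so we can choose $\Omega_0$ such that $F=O(s)$. Multiplying $\Omega$ by $\exp(s^j\phi)$ changes $F$ by
\begin{equation*}
\frac{(j+1)(j-n-2)}{n+2}\,s^j\phi+O(s^{j+1}).
\end{equation*}
We can thus arrange that $F=\eta s^{n+2}+O(s^{n+3})$, where $\eta$ is a real function on $M$. For a hypersurface in $\mathbb C^{n+1}$, it represents a constant multiple of the obstruction function of \cite{G}.

\begin{prop}\label{prop:divergence}
There is a smooth symmetric tensor $\lambda_{\alpha\beta}$ on $M$ with $D\lambda=\eta$.
\end{prop}

\begin{proof}
We localize the expression of the Futaki invariant by equivariant forms \cite{FM}. For a form $\sum s^jds\wedge\alpha_j$ of top degree with compact support in $M$, let $\Res$ denote $\int_M\alpha_{-1}$. It vanishes on differentials of compactly supported Laurent series.

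Let $f\in C_c^\infty(M,\mathbb C)$, and let $V$ be the $(1,0)$-part of $\widetilde K_f$. For a $(0,1)$-field $Y$ we have $\bar\partial V(Y)=[Y,\widetilde K_f]^{1,0}$. This is zero for $Y=\partial_s-iT$, and for $Y=\widetilde Z_\bb$ it is the $(1,0)$-part of the extension of $[Z_\bb,K_f]$. By \eqref{eq:Killing}, every Taylor coefficient of $\bar\partial V$ is therefore a linear differential operator on $M$ applied to $\cK f$.

Put $\varphi=-(n+2)\log s$. For $0\le r\le1$, let $\Omega_r=e^{r\varphi}\Omega_0$ and $\omega_r=i\partial\bar\partial\log|\Omega_r|$, and define $m_r$ by $d\iota_V\Omega_r=m_r\Omega_r$. Then $m_r=m_0+rV\varphi$. If $\mu_r$ is the coefficient of $\Omega_r$ in holomorphic coordinates, we have
\begin{equation*}
i\bar\partial m_r=\iota_V\omega_r+i\beta_r,\qquad
\beta_r=\mu_r^{-1}\partial_j\bigl(\mu_r\partial_{\bar k}V^j\bigr)d\bar z^k .
\end{equation*}
The form $\beta_r$ is globally defined and linear in the 1-jet of $\bar\partial V$. Integrating by parts,
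\begin{align*}
\frac d{dr}\Res(m_r\omega_r^{n+1})
&=\Res\bigl((V\varphi)\omega_r^{n+1}+(n+1)\,i\bar\partial m_r\wedge\partial\varphi\wedge\omega_r^n\bigr)\\
&=(n+1)\,i\Res\bigl(\beta_r\wedge\partial\varphi\wedge\omega_r^n\bigr),
\end{align*}
where the second equality comes from $\iota_V(\partial\varphi\wedge\omega_r^{n+1})=0$. For $r=0$ there is no pole. For $r=1$ we have $d\iota_V\omega^{n+1}=(VF+m_1)\omega^{n+1}$. Hence
\begin{equation*}
\Res\bigl((VF)\omega^{n+1}\bigr)=-(n+1)\,i\int_0^1\Res\bigl(\beta_r\wedge\partial\varphi\wedge\omega_r^n\bigr)dr .
\end{equation*}

Since $Vs=f/2i$ on $M$, the left side is a nonzero constant times $\int f\eta\,dv$. The right side involves finitely many Taylor coefficients of $\bar\partial V$, so it is the integral of a complex-linear differential operator applied to $\cK f$. Integrating by parts on $M$, we obtain a smooth symmetric $\lambda$, independent of $f$, with
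\begin{equation*}
\int_Mf\eta\,dv=\int_M\lambda_{\alpha\beta}(\cK f)^{\alpha\beta}dv .
\end{equation*}
By \eqref{eq:adjoint}, $D\lambda=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth} (1)]
Consider the metric with K\"ahler form $2\omega/(n+2)$, and set $s=\rho^2$. By Borel's lemma and the local computation of \cite[Example 1.1, Proposition 1.4]{M1}, we obtain a smooth ACH metric with CR infinity $(M,T^{1,0})$; the contribution of $\Omega_0$ is $O(\rho^2)$. Its tensor $\Ein$ is the Hermitian form associated with $-i\partial\bar\partial F$, and so it is $O(\rho^{2n+4})$.

Put the metric in normal form for $\theta$. It is then an approximate solution with $E_{\alpha\beta}=E_{0\alpha}=E_{\infty\alpha}=0$. Also $E_{\infty0}=0$, because the leading term is Hermitian and $W_\infty$, $W_0$ span a complex line at the boundary. Comparing $-i\partial\bar\partial(\eta s^{n+2})$ with $-2i\partial\bar\partial\log s$, we find
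\begin{equation*}
E_{00}=-\tfrac12(n+1)(n+2)\eta,\qquad E_{\alpha\bb}=\tfrac12(n+2)\eta\,h_{\alpha\bb}.
\end{equation*}
The equation in Theorem \ref{thm:M}~(2) becomes $D\lambda=\frac14(n+2)(n+3)\eta$, which is solvable by Proposition \ref{prop:divergence}.
\end{proof}

\section{A further obstruction to smoothness}\label{sec:example}

Let $(Y,g_Y)$ be a closed oriented hyperbolic 4-manifold, and $M$ the bundle of oriented orthonormal frames of $\Lambda^+Y$. Normalize its connection forms $\sigma_1,\sigma_2,\sigma_3$ so that $\sigma_2^2+\sigma_3^2$ is the unit metric on the fibers of the twistor space $M/SO(2)$. Then $d\sigma_1=\pm\sigma_2\wedge\sigma_3\pm\varpi$, where $\varpi$ is the tautological self-dual form of length $\sqrt2$. This is Reznikov's symplectic form \cite{R}. Put
\begin{equation*}
\theta=\tfrac25\sigma_1,\qquad h_1=\tfrac25g_Y,\qquad h_2=\tfrac25(\sigma_2^2+\sigma_3^2);
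\end{equation*}
the factor $\frac25$ only simplifies the numbers below. The metric $h=h_1+h_2$ on $\ker\theta$ is compatible with $d\theta$. It is thus the Levi form of a strictly pseudoconvex partially integrable structure with $n=3$.

The group $SO_0(4,1)\times SO(2)$ acts transitively on the corresponding bundle over hyperbolic space. Call a tensor on $M$ \emph{homogeneous} if its lift is invariant. The isotropy group $U(2)$ acts on the tangent space as $\mathbb R\oplus\mathbb C^2\oplus\det$. Hence $\theta^2$, $h_1$, $h_2$ span the homogeneous symmetric 2-tensors, and the homogeneous normal-form metrics are
\begin{equation*}
g=dt^2+q\theta^2+x_1h_1+x_2h_2,\qquad t=-2\log\rho,
\end{equation*}
where $q$, $x_1$, $x_2$ are functions of $t$.

Introduce $\tau$ by $d\tau=\sqrt q\,dt$, and denote $d/d\tau$ by a dot. Put $y=x_2/x_1$ and
\begin{gather*}
R_1=-15-5y,\qquad R_2=5+5y^2,\qquad\Lambda=\frac2{x_1^2}+\frac1{x_2^2},\\
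p_i=\frac{\dot x_i}{x_i},\qquad p=2p_1+p_2,\qquad w=\dot q+pq .
\end{gather*}
By O'Neill's formulas \cite[9.70]{Be}, the metric $x_1h_1+x_2h_2$ on the twistor space has Ricci eigenvalues $R_i/(2x_i)$. The slices $t=\mathrm{const}$ then have Ricci eigenvalues $q\Lambda/2$ and $R_i/(2x_i)-q/(2x_i^2)$. The Gauss and Riccati equations now give the eigenvalues $e_\infty,e_0,e_1,e_2$ of $\Ein(g)$:
\begin{align}
-2x_ie_i&=w\dot x_i+q\Bigl(\ddot x_i+\frac{1-\dot x_i^2}{x_i}\Bigr)-(5x_i+R_i),\label{eq:ei}\\
-2e_0&=\ddot q+p\dot q-q\Lambda-5,\label{eq:e0}\\
-2(e_\infty-e_0)/q&=2\dot p+2p_1^2+p_2^2+\Lambda .\label{eq:einf}
\end{align}

\begin{lem}\label{lem:series}
Let $z=1/\tau$, and suppose that
\begin{align*}
x_1&=\tau+2-5z+25z^2-\tfrac{945}2z^3+az^4+o(z^4),\\
x_2&=\tau-4+10z-80z^2+1230z^3+bz^4+o(z^4),\\
q&=\tau^2-\tfrac52\tau-8+36z-231z^2+cz^3+o(z^3),
\end{align*}
where the expansions may be differentiated. Then $\Ein=O(z^5)$, but for no constants $a$, $b$, $c$ is $\Ein=o(z^5)$.
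\end{lem}

\begin{proof}
Put $d=2a+b$. Up to the last order displayed,
\begin{align*}
p_1&=z-2z^2+14z^3-113z^4+2236z^5-(5a+6332)z^6,\\
p_2&=z+4z^2-4z^3+184z^4-3824z^5-(5b+22376)z^6,\\
p&=3z+24z^3-42z^4+648z^5-(5d+35040)z^6,\\
\Lambda&=3z^2+72z^4-108z^5+2400z^6-(2d+39240)z^7,\\
w&=5\tau-10-30z^2+330z^3,\\
y&=1-6z+27z^2-189z^3.
\end{align*}
In \eqref{eq:ei}, the sum of the first two terms and the term $5x_i+R_i$ agree modulo $O(z^4)$. Their common values for $i=1$ and $i=2$ are
\begin{equation*}
5\tau-10+5z-10z^2-\tfrac{2835}2z^3,\qquad5\tau-10-10z+50z^2+2640z^3 .
\end{equation*}
So $e_i=O(z^5)$. The right sides of \eqref{eq:e0} and \eqref{eq:einf} are respectively
\begin{equation*}
-(8d+30780)z^5+o(z^5),\qquad(48d+254880)z^7+o(z^7).
\end{equation*}
Hence $\Ein=O(z^5)$. The first coefficient vanishes only for $d=-7695/2$, and the second only for $d=-5310$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth} (2)]
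Let $g_*$ be given by the expansions of Lemma \ref{lem:series} with $a=b=c=0$ and no remainders. Normalize $t$ by $t-\log\tau\to0$. Then $z=\rho^2+\cdots$ is a smooth function of $\rho^2$, and $g_*$ is a smooth normal-form metric with $\Ein=O(\rho^{10})$. In particular $\cO_{\alpha\beta}=0$.

Suppose that some smooth ACH metric has $\Ein=O(\rho^{11})$, and write it in normal form for $\theta$ as $g_*+\psi$. By Lemma \ref{lem:pure}~(1), $\psi=O(\rho^8)$. So terms quadratic in $\psi$ are $O(\rho^{16})$, and
\begin{equation*}
\Ein(g_*)+\Ein'_{g_*}\psi=O(\rho^{11}).
\end{equation*}
The linearization $\Ein'_{g_*}$ is a polynomial in $\partial_\rho$ whose coefficients are homogeneous differential operators on $M$. These operators and their adjoints preserve homogeneous tensors. They therefore commute with the $L^2(M)$-orthogonal projection onto homogeneous tensors. Replacing $\psi$ by its projection, we obtain a homogeneous metric $g=g_*+\psi$ with $\Ein=O(\rho^{11})$.

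Now $\psi_{\alpha\beta}=\psi_{0\alpha}=0$, so \eqref{eq:indicial} for $j=8,9$ gives $\psi=O(\rho^{10})$. With a suitable constant of integration, the variable $\tau$ of $g$ differs from that of $g_*$ by a smooth $O(\rho^8)$ function. Hence $x_1$, $x_2$ and $q$ have the form in Lemma \ref{lem:series}, while $\Ein=o(z^5)$. This contradicts that lemma.
\end{proof}

\end{document}
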